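# Real algebraic hypersurfaces with asymptotically large Betti numbers far from the middle index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a recursive construction of asymptotically maximal real hypersurfaces in $\mathbb P^n$ in which the dimensions of the cycles can be shifted freely, by up to about $n/4$. Arnal's construction produces Gaussian distributions of Betti numbers, of width of order $\sqrt n$. Ours approximates every symmetric distribution on the middle half of the indices. For $n$ large and any $i$, it also gives asymptotically maximal families with $b_i\ge (0.78\,d)^n-O(d^{n-1})$ in degree $d$.

A second construction gives up maximality and goes beyond the middle half. For $n/5\le i\le 4n/5$, the single Betti number $b_i$ can reach the Smith–Thom bound $d^n$ up to a factor $e^{-o(n)}$.

## 1. Introduction

This article studies how the homology of a real projective hypersurface of large degree can be distributed among the individual Betti numbers.

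Homology has coefficients in $\mathbb Z_2$, and $b(M)=\sum_i b_i(M)t^i$. Inequalities and error terms for polynomials in $t$ are meant coefficient by coefficient. For a smooth real hypersurface $Y\subset\mathbb P^n$ of degree $d$, the Smith–Thom inequality gives
$$\sum_i b_i(\mathbb RY)\le d^n+O(d^{n-1}).\tag{1.1}$$
Bihan [B2] showed that the largest value of $b_i(\mathbb RY)/d^n$ has a limit $\beta^n_i\le 1$ as $d\to\infty$.

Call $X=\sum_{i=0}^{n-1}x_it^i$ a *maximal profile in dimension $n$* if $X(1)=1$ and there are smooth real hypersurfaces $Y_d\subset\mathbb P^n$ of degree $d$ with
$$b(\mathbb RY_d)=Xd^n+O(d^{n-1}).$$
The family $\{Y_d\}$ is then asymptotically maximal. By (1.1), it suffices to check the inequality $\ge$. By Poincaré duality, $x_i=x_{n-1-i}$.

Let $a^n_i$ be the leading coefficient of the Hodge number $h^{i,n-1-i}$, seen as a polynomial in $d$. Itenberg and Viro [IV] proved that $A_n=\sum_i a_i^nt^i$ is a maximal profile. Primitive patchworking cannot exceed these values [IV, RS]. The number $a_i^n$ is the probability that a sum of $n$ independent uniform variables on $[0,1]$ lies in $[i,i+1]$. It is therefore exponentially small when $i/n$ stays away from $1/2$, and $a_0^n=1/n!$.

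Arnal's Cooking Theorem [A] turns maximal profiles $X_1,\dots,X_{n-1}$ into the maximal profile
$$\frac1n\Big((1+t)X_{n-1}+t\sum_{k=1}^{n-2}X_kX_{n-1-k}\Big).$$
Starting from surfaces of Bihan and Brugallé [B1, Br], he obtained maximal profiles with $x_i>a_i^n$ for each $n\geq3$ and each $i$. For $i=0$ his value is $9/(4\,n!)$. He also obtained asymptotically Gaussian maximal profiles, with variances between $3n/40$ and $n/8$. Without maximality, Bihan [B2] gave recursive lower bounds for $\beta_0^n$ and deduced $\beta_0^n\ge2^{1-n}$. More recent work of Demory treats maximal hypersurfaces in $\mathbb P^4$ [D1] and patchworks with even exponents [D2].

Our first result is a different recursion, with one free parameter for each composition of $n$. A *composition* is a sequence $\mathbf k=(k_1,\dots,k_s)$ of positive integers with sum $n$. There are $2^{n-1}$ of them, and $s$ always denotes the number of parts.

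**Theorem 1.1 (Shifting Theorem).** *Let $X_k$ be a maximal profile in dimension $k$, for $k=1,\dots,n$. For each composition $\mathbf k$ of $n$, choose any integer $p(\mathbf k)\in\{0,\dots,s-1\}$. Then*
$$2^{-n}\sum_{\mathbf k}\big(t^{p(\mathbf k)}+t^{s-1-p(\mathbf k)}\big)X_{k_1}\cdots X_{k_s}\tag{1.2}$$
*is a maximal profile in dimension $n$.*

Already with the ingredients $X_k=A_k$, the Gaussian can be replaced by an arbitrary law.

**Theorem 1.2.** *Let $n\ge2$, and let $\nu$ be a probability measure on $[\frac{n-1}4,\frac{3(n-1)}4]$, symmetric about $\frac{n-1}2$. There is a maximal profile in dimension $n$ such that the $1$-Wasserstein distance between $\sum_ix_i\delta_i$ and $\nu$ is at most $\sqrt n$.*

*In particular, every probability measure on $[\frac14,\frac34]$ that is symmetric about $\frac12$ is a weak limit of rescaled maximal profiles $\sum_i x_i\delta_{i/(n-1)}$.*

For a single index, we get the following.

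**Theorem 1.3.**

1. *For $n\ge2$ and $\frac{n-1}4\le i\le\frac{3(n-1)}4$, there is a maximal profile with $x_i\ge\frac1{5\sqrt n}$.*
2. *For $n$ large enough and every $i=0,\dots,n-1$, there is a maximal profile with $x_i\ge0.78^n$.*

Arnal's Gaussians give the order $n^{-1/2}$ only within $O(\sqrt n)$ of the middle index, though with a better constant at the middle itself. For $i=0$, the count in part 2 follows from Bihan's recursion, and only maximality is new.

The endpoints $1/4$ and $3/4$ come from Poincaré duality for the ingredients. Our last theorem passes them by working with critical points instead of homology classes.

**Theorem 1.4.** *Let $\alpha=\frac14-\frac{3}{64}\ln 3=0.1985\ldots$ As $n\to\infty$,*
$$\beta_i^n=e^{-o(n)}\qquad\text{uniformly for }\ \alpha n\le i\le n-1-\alpha n .$$
*In particular, this holds for $n/5\le i\le4n/5$.*

One would like this conclusion for every $i$. We do not prove that, and the families of Theorem 1.4 are not claimed to be maximal.

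Several tools come from earlier work. Perturbing a double hypersurface by means of a staircase mixed subdivision is Bihan's method [B1, B2], which builds on [V, S]. We iterate it and let the sign of each square vary from one cell to another. Cycles are counted through linking numbers, as in [IV, A]. Proposition 5.2 is a Morse-theoretic analogue of the Cooking Theorem, and patchworking of critical points appears in [IS]. The use of Chebyshev polynomials is Chmutov's idea (see [C]).

Section 2 describes the construction, and Section 3 proves Theorem 1.1. Theorems 1.2 and 1.3 are deduced in Section 4, and Theorem 1.4 is proved in Section 5. Section 6 lists the remaining questions.

## 2. The construction method

We need only a local form of Viro's method, which we prove directly. All polynomials are real, and $\mathbf 1=(1,\dots,1)$.

### 2.1. Choosing the coefficients

For a form $\Phi(z_0,\dots,z_n)$ and $0\le a\le b\le n$, set
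$$\Phi_{ab}(x_1,\dots,x_{b-a})=\Phi(0,\dots,0,1,x_1,\dots,x_{b-a},0,\dots,0),$$
where $1$ is the value of $z_a$.

**Lemma 2.1.** *Let $\gamma\in\mathbb R$. For $k=1,\dots,n$, let $P_k$ be a polynomial of degree at most $N$ in $k$ variables. There is a form $\Phi$ of degree $N+2$, with coefficients polynomial in a parameter $\tau$, such that $\Phi_{aa}=1$ for all $a$ and*
$$\Phi_{ab}(\mathbf 1+\tau u)=\gamma+\tau^NP_{b-a}(u)+O(\tau^{N+1})\qquad(a<b).$$

*Proof.* Start from $\sum_a z_a^{N+2}$, and treat the pairs $a<b$ in order of increasing $b-a$. For the pair $(a,b)$, add a term $z_az_bR(z_a,\dots,z_b)$, where $R$ is a form of degree $N$. This affects $\Phi_{a'b'}$ only if $[a',b']\supset[a,b]$, so it does not disturb the pairs already treated.

It adds $x_{b-a}R(1,x)$ to $\Phi_{ab}$. The factor $x_{b-a}$ does not vanish at $\mathbf 1$, and $R(1,x)$ is an arbitrary polynomial of degree at most $N$. Hence there is a unique $R$ for which the Taylor polynomial of order $N$ of $\Phi_{ab}$ at $\mathbf 1$ is
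$$\gamma+\tau^NP_{b-a}\big((x-\mathbf 1)/\tau\big).$$
This expression is polynomial in $\tau$, and therefore so is $R$. The Taylor terms of higher order contribute $O(\tau^{N+1})$ at $x=\mathbf 1+\tau u$. ∎

### 2.2. One chart for each composition

Given a composition $\mathbf k$, write $u\in\mathbb R^n$ as $(u^1,\dots,u^s)$ with $u^j\in\mathbb R^{k_j}$.

**Proposition 2.2.** *Let $P_1,\dots,P_n$ be as in Lemma 2.1, and let $R,\eta>0$. There are polynomials $F_1,\dots,F_{n+1}$ of degree at most $N+2$ in $z_1,\dots,z_n$, and an embedding $\psi_{\mathbf k}:[-R,R]^n\to\mathbb R^n$ for each composition $\mathbf k$, with the following properties.*

1. *For $j\le s$, the function $F_j\circ\psi_{\mathbf k}$ is a positive smooth function times a function that is $\eta$-close to $P_{k_j}(u^j)$ in the $C^2$ norm. Moreover, $F_{s+1}\circ\psi_{\mathbf k}>0$.*
2. *Some increasing affine function of $z_n\circ\psi_{\mathbf k}$ is $\eta$-close to $\sum_ju^j_{k_j}$ in the $C^2$ norm.*
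3. *A monomial $\mu$, depending only on $n$, maps the images of the $\psi_{\mathbf k}$ to pairwise disjoint intervals.*

*Proof.* Take $\Phi$ from Lemma 2.1 with $\gamma=0$, and put $D=N+2$. For a second parameter $\theta>0$, define
$$F_j(z)=\Phi(1,\theta^{-j}z_1,\theta^{-2j}z_2,\dots,\theta^{-nj}z_n).$$
Let $0=e_0<e_1<\dots<e_s=n$ be the partial sums of $\mathbf k$. Put $w_0=0$ and $y_0=1$. For $e_{j-1}<l\le e_j$, put
$$w_l=w_{l-1}+j,\qquad y_l=y_{e_{j-1}}(1+\tau u_l).$$
For $0<\tau<1/R$, the map $\psi_{\mathbf k}(u)=(\theta^{w_1}y_1,\dots,\theta^{w_n}y_n)$ embeds the cube in the positive orthant.

Let $m_j=\min_l(w_l-jl)$. For $j\le s$, this minimum is attained exactly when $e_{j-1}\le l\le e_j$. Thus, as $\theta\to0$,
$$\theta^{-Dm_j}F_j\circ\psi_{\mathbf k}\longrightarrow y_{e_{j-1}}^D\,\Phi_{e_{j-1}e_j}(\mathbf 1+\tau u^j)=\tau^Ny_{e_{j-1}}^D\big(P_{k_j}(u^j)+O(\tau)\big).$$
For $j=s+1$, the minimum is attained only at $l=n$, and the limit is $y_n^D>0$. These are limits of polynomials of bounded degree in $u$, so they hold in $C^2$. Choosing first $\tau$ and then $\theta$ small gives (1).

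Property (2) follows from $y_n=\prod_j(1+\tau u^j_{k_j})$.

Distinct compositions give distinct vectors $w$. Choose $\kappa\in\mathbb N^n$ such that the numbers $\langle\kappa,w\rangle$ are distinct. Then $\mu=z^\kappa$ satisfies (3) for small $\theta$, since $\mu\circ\psi_{\mathbf k}=\theta^{\langle\kappa,w\rangle}y^\kappa$. ∎

## 3. Computing asymptotic Betti numbers

### 3.1. Preliminaries

**Lemma 3.1.** *Let $Y\subset\mathbb P^k$ be a smooth real hypersurface of degree $d$, transverse to the hyperplane at infinity $H$.*

1. *The affine part $V=\mathbb RY\setminus H$ satisfies $b(V)=b(\mathbb RY)+O(d^{k-1})$.*
2. *There is a polynomial $P$ on $\mathbb R^k$ of degree at most $d+2$, with $0$ as a regular value, whose zero set is compact and satisfies $b(\{P=0\})\ge b(\mathbb RY)-O(d^{k-1})$.*

*The implied constants depend only on $k$.*

*Proof.* Place the origin outside $V$, and let $B$ be a large ball centred there. Then $V$ retracts onto $V\cap B$. The rest of $\mathbb RY$ is a tubular neighbourhood of $\mathbb RY\cap H$, and its boundary $V\cap\partial B$ is a double cover of $\mathbb RY\cap H$. By (1.1), both have total Betti number $O(d^{k-1})$. The Mayer–Vietoris sequence gives (1).

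Let $Q$ be the affine equation of $Y$, and let $2m\in\{d+1,d+2\}$. Put $P=Q+\eta|x|^{2m}$, with $\eta>0$ small and generic. Its zero set is compact, and it is regular by Sard's theorem. The part lying in $B$ is diffeomorphic to $V\cap B$. Mayer–Vietoris along $\partial B$ now gives (2). ∎

### 3.2. Finding cycles in a multiple suspension

Let $U\subset\mathbb R^k$ be a closed cube, and let $V$ be a nonempty closed smooth hypersurface in its interior. Choose cycles $a_\lambda$ representing a homogeneous basis of $\tilde H_*(V)$. By Alexander duality, there are reduced cycles $a^*_\lambda$ in $\operatorname{int}U\setminus V$ with linking numbers $\operatorname{lk}(a_\lambda,a^*_{\lambda'})=\delta_{\lambda\lambda'}$. Fix them, and let $K\subset U\setminus V$ be the union of their supports.

Let $I=[-1,1]$, and let $Z$ be a closed manifold. A *box* for a function $f$ on $\mathbb R^n$ is an embedded $n$-dimensional product $Z\times I^p\times I^q\times U\subset\mathbb R^n$ such that
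$$f<0\quad\text{on}\quad Z\times\big[(\partial I^p\times0\times U)\cup(I^p\times0\times V)\big],\tag{3.1}$$
$$f>0\quad\text{on}\quad Z\times\big[(0\times\partial I^q\times U)\cup(0\times I^q\times K)\big].\tag{3.2}$$
Here $I^0$ is a point, with empty boundary. The *weight* of the box is
$$b(Z)\Big(t^p\big(b(V)-1\big)+t^q\big(b(V)-t^{k-1}\big)\Big).$$

**Lemma 3.2.** *Suppose that a polynomial $f$ of degree at most $d$ on $\mathbb R^n$ has pairwise disjoint boxes of total weight $\omega$. Then some smooth real hypersurface $Y\subset\mathbb P^n$ of degree $d$ satisfies $b(\mathbb RY)\ge\omega-O(d^{n-1})$.*

*Proof.* Conditions (3.1) and (3.2) are strict inequalities on compact sets. After a small perturbation, $f$ therefore defines a smooth hypersurface $Y$ of degree $d$, transverse to the hyperplane at infinity.

Consider one box. Choose chains $m_\lambda,m^*_\lambda$ in $\operatorname{int}U$ with boundaries $a_\lambda,a^*_\lambda$. Choose cycles $\zeta_\rho,\zeta^*_\rho$ representing homogeneous bases of $H_*(Z)$ that are dual for the intersection form. Put
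$$C_{\rho\lambda}=\partial(\zeta_\rho\times I^p\times0\times m_\lambda),\qquad C^*_{\rho\lambda}=\partial(\zeta^*_\rho\times0\times I^q\times m^*_\lambda).$$
These are reduced cycles. The first lies in $\{f<0\}$ by (3.1), and the second in $\{f>0\}$ by (3.2).

The chain $\zeta_\rho\times I^p\times0\times m_\lambda$ misses the part of $C^*_{\rho'\lambda'}$ lying over $\partial I^q$. The remaining part is $\zeta^*_{\rho'}\times0\times I^q\times a^*_{\lambda'}$. Hence
$$\operatorname{lk}(C_{\rho\lambda},C^*_{\rho'\lambda'})=(\zeta_\rho\cdot\zeta^*_{\rho'})(m_\lambda\cdot a^*_{\lambda'})=\delta_{\rho\rho'}\delta_{\lambda\lambda'}.$$
Cycles from different boxes are unlinked, because each bounds inside its own box.

Taken over all boxes, the cycles $C$ are thus independent in $\tilde H_*(\{f<0\})$, and the cycles $C^*$ are independent in $\tilde H_*(\{f>0\})$. They are counted by the two terms of the weight. For the second term, we use $\dim a_\lambda^*=k-1-\dim a_\lambda$ and Poincaré duality on $V$.

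Mayer–Vietoris in $\mathbb R^n$ gives
$$\tilde H_*(\{f=0\})\cong\tilde H_*(\{f<0\})\oplus\tilde H_*(\{f>0\}),$$
and Lemma 3.1(1) concludes. ∎

### 3.3. Counting cycles

*Proof of Theorem 1.1.* Let $d$ be large, and put $N=\lfloor d/2\rfloor-C$, where the constant $C=C(n)$ is fixed below. By Lemma 3.1(2), there are polynomials $P_k$ of degree at most $N$ whose zero sets $V_k\subset\mathbb R^k$ are compact, regular and satisfy
$$b(V_k)\ge X_kN^k-O(N^{k-1}).\tag{3.3}$$
Choose $R$ with $V_k\subset(-R+1,R-1)^k$ for all $k$, and apply Proposition 2.2 with $\eta$ small.

*Product coordinates.* Fix $\mathbf k$. The hypersurfaces $\{P_{k_j}(u^j)=0\}$, for $j\le s$, cross normally. Let $P^\sigma_j$, for $\sigma\in[0,1]$, interpolate linearly between $P_{k_j}(u^j)$ and its approximation in Proposition 2.2(1). At each point, those $P_j^\sigma$ that vanish have independent differentials. A partition of unity thus gives vector fields $\xi_\sigma$, of size $O(\eta)$, with
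$$\partial_\sigma P^\sigma_j+dP^\sigma_j(\xi_\sigma)=0\quad\text{on }\{P^\sigma_j=0\},\qquad j=1,\dots,s.$$
After composing $\psi_{\mathbf k}$ with their flow, we may assume that $F_j\circ\psi_{\mathbf k}$ and $P_{k_j}(u^j)$ have the same zeros in $[-R+1,R-1]^n$.

For $j<s$, take a tubular neighbourhood $V_{k_j}\times I$ of $V_{k_j}$, with normal coordinate $v_j$. Put
$$Z=V_{k_1}\times\dots\times V_{k_{s-1}},\qquad V=V_{k_s},\qquad U=[-R+1,R-1]^{k_s}.$$
We obtain an embedded product $W_{\mathbf k}=Z\times I^{s-1}\times U$ inside the image of $\psi_{\mathbf k}$. On it:

- for $j<s$, the polynomial $F_j$ vanishes exactly where $v_j=0$;
- $F_s$ vanishes exactly where $u^s\in V$;
- $F_{s+1}$ does not vanish.

*Signs.* By Proposition 2.2(3), there are polynomials $\chi_1,\dots,\chi_{n+1}$ in the monomial $\mu$, each of degree less than $2^{n-1}$ in $\mu$, with any prescribed constant signs on the sets $W_{\mathbf k}$. Write $p=p(\mathbf k)$ and $q=s-1-p$. On $W_{\mathbf k}$, we require
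$$\chi_j<0\quad(j\le p),\qquad\chi_j>0\quad(p<j\le s),\qquad\chi_{s+1}<0.$$
Define
$$f=\sum_{j=1}^{n+1}\varepsilon^j\chi_jF_j^2.$$
The degrees of the $\chi_j$ are bounded in terms of $n$, so $\deg f\le d$ for a suitable $C$.

We claim that each $W_{\mathbf k}=Z\times I^p\times I^q\times U$ is a box for $f$ when $\varepsilon>0$ is small. Below, $c>0$ is independent of $\varepsilon$.

- On $Z\times\partial I^p\times0\times U$, some $F_j$ with $j\le p$ is nonzero at each point. Hence $f\le-c\varepsilon^p+O(\varepsilon^{p+1})$.
- On $Z\times I^p\times0\times V$, all $F_j$ with $p<j\le s$ vanish. Hence $f\le-c\varepsilon^{s+1}+O(\varepsilon^{s+2})$.
- On the set in (3.2), all $F_j$ with $j\le p$ vanish, and some $F_j$ with $p<j\le s$ is nonzero at each point. Hence $f\ge c\varepsilon^s-O(\varepsilon^{s+1})$.

This proves the claim.

*The count.* By (3.3), the weight of $W_{\mathbf k}$ is at least
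$$(t^p+t^q)X_{k_1}\cdots X_{k_s}N^n-O(N^{n-1}).$$
The boxes are disjoint, and $N^n=2^{-n}d^n+O(d^{n-1})$. Lemma 3.2 therefore gives $b(\mathbb RY_d)\ge Xd^n-O(d^{n-1})$, where $X$ is the polynomial (1.2). Finally, $X(1)=2^{-n}\cdot2^{n-1}\cdot2=1$, so (1.1) forces equality up to $O(d^{n-1})$. ∎

## 4. Asymptotically large Betti numbers in maximal families

### 4.1. Notation and known results

The polynomial $k!\,A_k$ is the $k$-th Eulerian polynomial. It is classical that it is palindromic and has only real roots. The distribution defined by $A_k$ has variance $(k+1)/12$ for $k\ge2$, and $0$ for $k=1$. In both cases the variance is at most $(k-1)/4$.

For a composition $\mathbf k$, put $r=n-s$. The product $A_{\mathbf k}=A_{k_1}\cdots A_{k_s}$ then defines a symmetric unimodal distribution on $\{0,\dots,r\}$, of variance at most $r/4$. If $\mathbf k$ is uniformly random, both $r$ and $s-1=n-1-r$ are binomial with parameters $n-1$ and $1/2$.

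### 4.2. Prescribing the profile

*Proof of Theorem 1.2.* Put $m=(n-1)/2$. The measure $\nu$ is the law of $m+\sigma R$. Here $\sigma$ is a uniform sign, and $R$ is a nondecreasing function, with values in $[0,m/2]$, of an independent uniform point of $[0,1]$.

Cut $[0,1]$ into $2^{n-1}$ equal intervals, and label them by the compositions. This defines a uniformly random composition $\mathbf k$. Let $R_{\mathbf k}$ be the value of $R$ at the midpoint of the interval labelled $\mathbf k$. By monotonicity,
$$\mathbb E|R-R_{\mathbf k}|\le2^{1-n}m/2\le1/8.$$
Choose $p(\mathbf k)$ so that $\Delta_{\mathbf k}=p(\mathbf k)-\frac{s-1}2$ is within $\frac12$ of $\min(R_{\mathbf k},\frac{s-1}2)$.

With $X_k=A_k$, the profile (1.2) is the law of $m+\sigma\Delta_{\mathbf k}+\xi$, where, given $\mathbf k$, the variable $\xi$ follows the centred distribution $A_{\mathbf k}$. We have
$$\mathbb E|\xi|\le\sqrt{\mathbb E r/4}=\sqrt{\frac{n-1}8},\qquad\mathbb E\Big(\frac m2-\frac{s-1}2\Big)_+=\frac14\mathbb E|s-1-m|\le\frac{\sqrt{n-1}}8.$$
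The Wasserstein distance is therefore at most
$$\mathbb E|R-\Delta_{\mathbf k}|+\mathbb E|\xi|\le\frac18+\frac12+\Big(\frac18+\frac1{\sqrt8}\Big)\sqrt{n-1}\le\sqrt n.\qquad∎$$

### 4.3. A single Betti number

*Proof of Theorem 1.3.* By symmetry, assume $i\le(n-1)/2$.

(1) A density bounded by $M$ has variance at least $1/(12M^2)$. Apply this to the sum of a variable of law $A_{\mathbf k}$ and an independent uniform variable on $[-\frac12,\frac12]$. It shows that the largest coefficient of $A_{\mathbf k}$, that of $t^{\lfloor r/2\rfloor}$, is at least $(1+3r)^{-1/2}$.

At least $2^{n-2}$ compositions have $r\le(n-1)/2$. For these, $p(\mathbf k)=i-\lfloor r/2\rfloor$ lies in $\{0,\dots,s-1\}$. Choose the other $p(\mathbf k)$ arbitrarily. Theorem 1.1 gives
$$x_i\ge\frac14\Big(\frac{3n}2\Big)^{-1/2}\ge\frac1{5\sqrt n}.$$

(2) Let $\gamma_k$ be the supremum of the constant terms of maximal profiles in dimension $k$. Then $\gamma_1=1$ and $\gamma_2=1/2$. Theorem 1.1 with $p\equiv0$ yields
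$$(2^n-2)\gamma_n\ge\sum_{\mathbf k:\ s\ge2}\gamma_{k_1}\cdots\gamma_{k_s}.$$
Hence $\gamma_3\ge\frac13$, $\gamma_4\ge\frac{41}{168}$, $\gamma_5\ge\frac{13}{70}$ and $\gamma_6>0.143$. We can thus fix maximal profiles $X_1,\dots,X_6$ with constant terms at least
$$(c_1,\dots,c_6)=(1,\ 0.5,\ 0.33,\ 0.24,\ 0.18,\ 0.14).$$
For $k>6$, take $X_k=A_k$ and $c_k=0$.

Let $z>0$ solve $\sum_k c_kz^k=1$. Evaluating at $0.641$ shows that $z<0.641$ and $\sum_k kc_kz^k<1.64$.

Consider the random walk from $0$ that takes a step of length $k$ with probability $c_kz^k$. By the renewal theorem, the probability that it visits $n$ tends to a limit greater than $1/1.64$. By the law of large numbers, the probability that it does so within $n/2$ steps tends to $0$. For large $n$, this gives
$$\sum_{\mathbf k:\ s>n/2}c_{k_1}\cdots c_{k_s}\ge\tfrac12z^{-n}.$$
Take $p(\mathbf k)=\min(i,s-1)$, which equals $i$ when $s>n/2$. Then $x_i\ge\frac12(2z)^{-n}$. Since $1/(2z)>0.78$, the result follows. ∎

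## 5. Beyond the middle half

For a semialgebraic function $g$ on a manifold, let $\operatorname{cr}(g)=\sum_x t^{\operatorname{ind}x}$, summed over its nondegenerate critical points. For a polynomial $P$ on $\mathbb R^k$, let $\operatorname{ht}(P)$ be $\operatorname{cr}$ of the last coordinate restricted to $\{P=0,\ dP\ne0\}$.

We use two standard facts. First, $\operatorname{cr}$ is multiplicative for sums of functions in separate variables. Second, a nondegenerate critical point on a regular zero set persists, with its index, under $C^2$-small perturbations of the function and of the equations.

### 5.1. The ingredients

Brugallé [Br, Theorem 1.1] constructed nonsingular real plane curves of every degree $2k$ with $(\frac74+o(1))k^2$ even ovals. Petrovsky's inequality [P] states that the number of even ovals exceeds the number of odd ovals by at most $\frac32k(k-1)+1$. Set
$$M_k=\Big(\frac{7+8t+t^2}{16}\Big)^{\lfloor k/2\rfloor}\Big(\frac{1+t}2\Big)^{k-2\lfloor k/2\rfloor}\qquad(k\ge0).$$

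**Lemma 5.1.** *For each $k\ge 1$, there are polynomials $g_{k,N}$ on $\mathbb R^k$, of degree at most $N$, with $\operatorname{cr}(g_{k,N})\ge(M_k-o(1))N^k$ as $N\to\infty$.*

*Proof.* By multiplicativity, it suffices to treat $k=1,2$. For $k=1$, take the Chebyshev polynomial $T_N$.

For $k=2$, take Brugallé's curve of degree $2\lfloor N/2\rfloor$. It has $(\frac7{16}+o(1))N^2$ even ovals, and hence at least $(\frac1{16}-o(1))N^2$ odd ones. Choose its equation $g$ to be positive outside all ovals.

Each oval is the outer boundary of one component of the complement of the curve. On this component, $g$ is negative if the oval is even and positive if it is odd. At most $N$ components meet a generic line at infinity. Each of the others contains a local minimum or a local maximum of the affine polynomial $g$, according to its sign. This remains true after adding a small generic linear function, which makes $g$ Morse.

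If $c_j$ is the number of critical points of index $j$, we therefore have
$$c_0\ge(\tfrac7{16}-o(1))N^2,\qquad c_2\ge(\tfrac1{16}-o(1))N^2.$$
The number $c_0-c_1+c_2$ is the winding number of $\nabla g$ on a large circle. It is at most $N$, because a generic directional derivative has at most $2N$ zeros on that circle. Thus $c_1\ge(\frac12-o(1))N^2$. ∎

### 5.2. Critical points in a pencil

Put
$$H_k=\frac1k\sum_{a=0}^{k-1}M_aM_{k-1-a},$$
so that $H_k(1)=1$.

**Proposition 5.2.** *For each $k\ge1$, there are polynomials $P_{k,N}$ on $\mathbb R^k$, of degree at most $N$, with $\operatorname{ht}(P_{k,N})\ge(H_k-o(1))N^k$ as $N\to\infty$.*

*Proof.* For $k=1$, take $T_N$. Assume now that $m=k-1\ge1$.

*Step 1: a rational function.* Apply Lemma 2.1 in dimension $m$, with $\gamma=1$, to the polynomials $g_{a,L}$ and then to the polynomials $-g_{a,L}$, where $a=1,\dots,m$. This gives forms $\Phi^+$ and $\Phi^-$ of degree $L+2$. Put
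$$E^+=\Phi^+(z_m,\dots,z_0),\qquad E^-=\Phi^-(z_0,\theta^{-1}z_1,\dots,\theta^{-m}z_m).$$
For $a=0,\dots,m$, consider the chart of $\mathbb{RP}^m$ given by
$$z_a=1,\qquad z_l=\theta^{\max(l-a,0)}(1+\tau u_l)\quad(l\ne a),$$
with $u$ in a fixed large cube. Write $u'=(u_{a-1},\dots,u_0)$ and $u''=(u_{a+1},\dots,u_m)$. As $\theta\to0$,
$$\theta^{-a(L+2)}\frac{E^+}{E^-}\longrightarrow\frac{\Phi^+_{m-a,m}(\mathbf 1+\tau u')}{\Phi^-_{a,m}(\mathbf 1+\tau u'')}=1+\tau^L\big(g_{a,L}(u')+g_{m-a,L}(u'')\big)+O(\tau^{L+1}),$$
where $g_{0,L}=0$ is a function on a point.

Choose $\tau$ small, and then $\theta$ small. The $m+1$ charts are disjoint, since $z_m/z_0$ has order $\theta^{m-a}$ on the $a$-th one. Setting $z_0=1$, we obtain on $\{E^-\ne0\}\subset\mathbb R^m$
$$\operatorname{cr}(E^+/E^-)\ge\sum_{a=0}^m\operatorname{cr}(g_{a,L})\operatorname{cr}(g_{m-a,L})\ge(kH_k-o(1))L^m.$$

*Step 2: many copies of its graph.* For $e\ge3$, write
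$$\varphi(y)=\sum_{l=1}^{e-1}\frac1{l-y}=\frac{p(y)}{q(y)},\qquad\deg p<\deg q=e-1.$$
On each of the $e-2$ intervals between consecutive poles, $\varphi$ is an *increasing* diffeomorphism onto $\mathbb R$. Let $Q=q(y)E^+(z)-p(y)E^-(z)$. Where $E^-\ne0$ and $y$ lies in one of these intervals, $\{Q=0\}$ is the regular graph $y=\varphi^{-1}(E^+/E^-)$. Morse indices are preserved, so
$$\operatorname{ht}(Q)\ge(e-2)(kH_k-o(1))L^m.$$
All the critical points counted here satisfy $1<y<e$.

*Step 3: filling the simplex.* Take $e=\lfloor\sqrt N\rfloor$. For $r=0,\dots,e-2$, let $Q_r$ be the polynomial of Step 2 with $L=L_r=N-(r+1)e-2$. The polynomials $y^{re}Q_r$ have degree at most $N$, and they involve disjoint sets of powers of $y$. Write their sum as $\sum_lS_l(z)y^l$.

Define $\nu(0)=0$ and
$$\nu(l+1)-\nu(l)=\begin{cases}2r&\text{if }re\le l<re+e-1,\\2r+1&\text{if }l=re+e-1.\end{cases}$$
Put $P=\sum_l\delta^{\nu(l)}S_l(z)y^l$. The quantity $\nu(l)-2rl$ is minimal exactly for $re\le l\le re+e-1$. After division by a power of $\delta$, the polynomial $P(z,\delta^{-2r}y)$ therefore tends to $y^{re}Q_r$ as $\delta\to0$.

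For small $\delta>0$, all the critical points found in Step 2 persist. Those coming from different $r$ have different heights. Since $L_r\ge e-2\to\infty$, a Riemann sum gives
$$\operatorname{ht}(P)\ge(kH_k-o(1))\sum_r(e-2)L_r^{k-1}=(H_k-o(1))N^k.\qquad∎$$

We now compute the mean indices. The number $M_a'(1)$ equals $\frac5{16}a$ for $a$ even, and $\frac5{16}a+\frac3{16}$ for $a$ odd. Hence
$$H_k'(1)=\frac5{16}(k-1)+\frac3{8k}\Big\lfloor\frac k2\Big\rfloor.$$
For $k\ge3$, this is less than the value $(k-1)/2$ that Poincaré duality imposes on a maximal profile. Using $\sum_{k\text{ odd}}2^{-k}/k=\frac12\ln3$, we find
$$\sum_{k\ge1}2^{-k-1}H_k'(1)=\frac5{32}+\frac3{16}\Big(\frac12-\frac{\ln3}4\Big)=\alpha.\tag{5.1}$$

### 5.3. Many critical points of low index

**Proposition 5.3.** *For every $r\ge7$, there are integers $e\geq 1$ and $j\le\alpha r+2$, and a polynomial $g$ on $\mathbb R^r$ of degree at most $e$, with at least $e^r/(4r^3)$ nondegenerate critical points of index $j$.*

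*Proof.* Consider the probability distribution on $\{0,\dots,r-1\}$ with generating polynomial
$$2^{1-r}\sum_{\mathbf k}H_{k_1}\cdots H_{k_s},$$
summed over the compositions of $r$.

In a uniformly random composition of $r$, the expected number of parts equal to $k$ is $(r-k+3)2^{-k-1}$ for $k<r$, and $2^{1-r}$ for $k=r$. Both are at most $(r+3)2^{-k-1}$. By (5.1), the mean of our distribution is at most $\alpha(r+3)\le\alpha r+1$.

By Markov's inequality, the values up to $\alpha r+2$ have total probability at least $1/(\alpha r+2)\ge1/r$. There are at most $r$ such values, and $r$ possibilities for $s$. We can thus fix $j\le\alpha r+2$ and $s$ such that the coefficient of $t^j$ in
$$\sum_{\mathbf k\text{ with }s\text{ parts}}H_{k_1}\cdots H_{k_s}$$
is at least $2^{r-1}/r^3$.

Apply Proposition 2.2 in dimension $r$ to the polynomials $P_{k,N}$, with $R$ large and $\eta$ small. In the chart $\psi_{\mathbf k}$, the function $z_r$ on $\{F_1=\dots=F_s=0\}$ is, up to an increasing affine change, a small perturbation of the sum of the height functions on $\prod_l\{P_{k_l,N}=0\}$. Over all charts with $s$ parts, it therefore has at least $(2^{r-1}/r^3-o(1))N^r$ nondegenerate critical points of index $j$. The differentials $dF_1,\dots,dF_s$ are independent at these points.

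Put
$$g=F_1^2+\dots+F_s^2+\varepsilon z_r.$$
Near one of these points, complete $F=(F_1,\dots,F_s)$ to coordinates $(F,v)$, and substitute $F=\sqrt\varepsilon F'$. As $\varepsilon\to0$, the function $g/\varepsilon$ converges in $C^2$ to $|F'|^2+z_r(0,v)$. So for small $\varepsilon>0$, each point yields a nondegenerate critical point of $g$ of index $j$. Take $e=2N+4$ with $N$ large. ∎

### 5.4. From critical points to cycles

*Proof of Theorem 1.4.* Fix $r\ge7$, and take $g,e,j$ from Proposition 5.3. Note that $j\le r/2$. Let $\kappa\ge e^r/(4r^3)$ be the number of nondegenerate critical points of $g$ of index $j$. After rescaling, they lie in $(-1,1)^r$.

For large $n$, put
$$m=\Big\lfloor\frac{n-1}{r+11}\Big\rfloor,\qquad l=n-1-mr.$$
Then $r\le l\le11m+r+11$. Since $11\alpha>2$, we have $mj\le\alpha n$. Every $i$ in the range of the theorem thus satisfies $mj\le i\le n-1-mj$.

On $\mathbb R^{n-1}=(\mathbb R^r)^m\times\mathbb R^l$, consider
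$$G=\sum_{a=1}^m\pm g(x^a)+\sum_{b=1}^l\pm y_b^2.$$
The chosen critical points of $g$ give $\kappa^m$ nondegenerate critical points of $G$, all of the same index. This index is $mj$ when all signs are positive. Changing the sign of a copy of $g$ raises it by $r-2j\le l$, and changing the sign of a square raises it by $1$. We can therefore choose the signs so that the index is $i$.

The value of $G$ at one of these points depends only on how often each critical point of $g$ occurs with each sign. So there are at most $(m+1)^{2\kappa}$ values, and some value $v$ is taken at least $\kappa^m(m+1)^{-2\kappa}$ times.

Substitute $T_{\lfloor d/e\rfloor}$ into each $x$-coordinate and $T_{\lfloor d/2\rfloor}$ into each $y$-coordinate. The resulting polynomial $\tilde G$ has degree at most $d$. Every point of $(-1,1)$ has $h$ simple real preimages under $T_h$. Hence $\tilde G$ has at least
$$\kappa^m(m+1)^{-2\kappa}\lfloor d/e\rfloor^{mr}\lfloor d/2\rfloor^{l}$$
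nondegenerate critical points of index $i$ and value $v$. By the Morse lemma, they have disjoint neighbourhoods $I^i\times I^{n-1-i}$, with coordinates $(w',w'')$, on which $\tilde G-v$ is a positive constant times $|w''|^2-|w'|^2$.

Add one variable $u$, and put
$$f=\tilde G-v+\varepsilon\,T_{\lfloor d/2\rfloor}(u)^2-\varepsilon^2.$$
Let $U=[-2,2]$, let $V$ be the set of roots of $T_{\lfloor d/2\rfloor}$, and let $Z$ be a point. For small $\varepsilon>0$, each product $I^i\times I^{n-1-i}\times U$ is a box for $f$. Indeed, $\tilde G-v$ determines the sign over $\partial I^i\times 0$ and over $0\times\partial I^{n-1-i}$. On $I^i\times0\times V$ we have $f\le-\varepsilon^2$. On $0\times I^{n-1-i}\times K$ we have $f\ge c\varepsilon-\varepsilon^2$ with $c>0$.

Each box has weight at least $(\lfloor d/2\rfloor-1)t^i$. Applying Lemma 3.2 and letting $d\to\infty$, we get
$$\beta^n_i\ge(4r^3)^{-m}\,2^{-l-1}\,(m+1)^{-2\kappa}.$$
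The right-hand side does not depend on $i$, and $\kappa$ does not depend on $n$. Thus
$$\liminf_{n\to\infty}\ \min_{\alpha n\le i\le n-1-\alpha n}\frac{\ln\beta_i^n}n\ \ge\ -\frac{\ln(2^{13}r^3)}{r+11}.$$
Since $r$ is arbitrary and $\beta^n_i\le1$, the theorem follows. ∎

## 6. Conclusion

The main question left open is whether $\beta_i^n=e^{-o(n)}$ for every $i$, and in particular for $i=0$. Better ingredients in Lemma 5.1 would lower $\alpha$ through (5.1). They cannot bring it to $0$, because minima and maxima alternate along a curve, so the term $k=2$ always contributes $1/16$.

We also do not know whether a limit of rescaled maximal profiles can put positive mass outside $[\frac14,\frac34]$. If it cannot, Theorem 1.2 describes all such limits. Theorem 1.4 shows that this could not be proved by an exponential upper bound valid for all hypersurfaces.
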